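# Approximating metric dimension in interval graphs and chordal graphs of bounded leafage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of vertices of a graph is *resolving* if no two vertices have the same distances to all its elements, and the *metric dimension* is the least size of such a set. On general graphs, the best approximation ratio for this parameter is logarithmic. Foucaud et al. proved that computing it exactly is NP-hard on interval graphs.

We prove that the problem is APX-complete on interval graphs: it has a $10$-approximation, and it is as hard to approximate as Vertex Cover. More generally, unless P = NP, the best polynomial-time ratio on chordal graphs of leafage $\ell$ is $\Theta(\ell)$. The hardness results also hold for identifying codes and locating-dominating sets.

## 1 Introduction

Suppose that we want to locate a fault in a network using sensors that only report their distance to it. How many sensors are needed, and can we efficiently find a placement that uses not many more?

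Let $G=(V,E)$ be a connected graph. A vertex $s$ *resolves* a pair $(x,y)$ if $d(s,x)\neq d(s,y)$. A *resolving set* contains such a vertex for every pair of distinct vertices. The minimum size of a resolving set is the *metric dimension* $\dim(G)$, introduced by Slater [16] and by Harary and Melter [10]. The Metric Dimension problem asks for a resolving set of minimum size.

Two related notions use only adjacency. A set $S$ is an *identifying code* if the sets $N[v]\cap S$, for $v\in V$, are non-empty and pairwise distinct. It is *locating-dominating* if this holds for $v\in V\setminus S$. Identifying codes are locating-dominating, and locating-dominating sets are resolving. Foucaud et al. [6] proved that all three minimization problems are NP-hard on interval graphs. Metric Dimension is FPT parameterized by the solution size on interval graphs [6], and by treewidth on chordal graphs [2].

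**Approximation algorithms.** Metric Dimension has an $O(\log n)$-approximation [14]. This ratio is optimal unless P = NP, even on subcubic graphs [11]. On interval graphs, Bousquet et al. [3] obtained a $6$-approximation for identifying codes. To our knowledge, it was open whether Metric Dimension has a constant-factor approximation on interval graphs, and whether any of the three problems has a PTAS there.

We answer both questions in a wider setting. Chordal graphs are the intersection graphs of subtrees of a tree [7]. The *leafage* of a chordal graph is the least number of leaves of such a tree [15], so interval graphs are the chordal graphs of leafage at most $2$.

**Theorem 1.** *Metric Dimension has a deterministic polynomial-time $10$-approximation on interval graphs, and a $146\ell$-approximation on chordal graphs of leafage at most $\ell$. The polynomial does not depend on $\ell$.*

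**Theorem 2.** *Let $\varepsilon>0$. For each of the problems Metric Dimension, Locating-Dominating Set and Identifying Code, the following holds, even on graphs of diameter $2$.*

1. *On interval graphs, it is NP-hard to approximate the problem within $\sqrt2-\varepsilon$, and within $2-\varepsilon$ assuming the Unique Games Conjecture.*
2. *For every $\ell\ge4$, on chordal graphs of leafage at most $\ell$, it is NP-hard to approximate the problem within $\frac \ell2-1+\frac1{2\ell}-\varepsilon$.*

The difficulty in Theorem 1 is that the vertices resolving a pair are scattered over the whole graph. We first select a few vertices so that only pairs at distance at most $2$ remain to be resolved. Reductions to nearby pairs also underlie the exact algorithms of [2,6].

We then cut the tree into $O(\ell)$ paths. On each path we sort the vertices according to their greedy shortest paths, which are the rightmost paths of [6]. Our main lemma says that, in this order, the vertices resolving a remaining pair from a given direction form a rectangle that is unbounded on one side. Such rectangles have small hitting sets, which lets us round the natural linear program. A direct rounding loses a factor $\ell^2$, and a sampling step reduces this to $\ell$.

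Section 2 contains the lemmas on distances. Section 3 describes the sets to be hit and the rounding tools. Theorems 1 and 2 are proved in Sections 4 and 5.

**Further work.** We did not optimize the constants, and the exact threshold for interval graphs remains open. It would also be interesting to know whether Metric Dimension has a constant-factor approximation on permutation graphs.

## 2 Preliminaries

### 2.1 Clique trees and segments

Until Section 5, $G$ is a connected chordal graph. We assume that it is not complete, since the problem is trivial otherwise.

A *model* of $G$ is a tree $T$ with a subtree $T_v$ for each vertex $v$, such that two distinct vertices are adjacent exactly when their subtrees share a node. The *bag* of a node $p$ is the clique $B_p=\{v:p\in T_v\}$. Habib and Stacho [9] showed that a model with the minimum number $\ell$ of leaves can be computed in polynomial time.

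We fix such a model and contract edges as long as some bag is contained in an adjacent one. This does not increase the number of leaves. Adjacent bags are now incomparable, and they intersect because $G$ is connected.

A node of $T$ is a *key node* if its degree is not $2$. A *segment* is a directed path $\sigma=(p_1,\dots,p_m)$, with $m\geq2$, whose only key nodes are $p_1$ and $p_m$. The nodes $p_2,\dots,p_{m-1}$ form its *interior*. Each such path is a segment in both directions. There are at most $2\ell-2$ key nodes and fewer than $4\ell$ segments.

The *front* of $\sigma$ is the component of $T-p_1$ containing $p_2$. A vertex $v$ is *in front of* $\sigma$ if $T_v$ is contained in this component. We denote by $\ell_\sigma\geq1$ the number of leaves of $T$ in the front of $\sigma$.

### 2.2 Distances along a segment

For a node $p$ and a vertex $v$, let $D(p,v)=\min_{u\in B_p}d(u,v)$. Thus $D(p,v)=0$ exactly when $p\in T_v$.

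**Lemma 3.** *Let $v$ be a vertex.*

1. *If a node $q$ is on the shortest path of $T$ from $p$ to $T_v$, then $D(q,v)\le D(p,v)$.*
2. *If $s\ne v$, then $d(s,v)=1+\min_{p\in T_s}D(p,v)$. If $T_s\cap T_v=\emptyset$, the minimum is attained at the node of $T_s$ closest to $T_v$.*

*Proof.* Take a shortest path of $G$ from $B_p$ to $v$. The union of the subtrees of its vertices is connected, so it contains $q$. This proves (1).

If $p\in T_s$, then $d(s,v)\le 1+D(p,v)$ because $B_p$ is a clique. Equality holds at any node shared by $s$ and its successor on a shortest path to $v$. The last assertion follows from (1). ∎

Fix a segment $\sigma=(p_1,\dots,p_m)$. The following notation depends on $\sigma$, which will always be clear from the context.

**Definition 4.** For a vertex $v$, let $c_v=\min_j D(p_j,v)$. Let $a_v$ and $b_v$ be the first and last indices attaining this minimum. We set
$$V_\sigma=\{s\in V: c_s=0 \text{ and } b_s<m\}.$$
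For $1\le j,a\le m$, we set
$$R(j)=\max\{j': B_{p_j}\cap B_{p_{j'}}\ne\emptyset\},\qquad \varphi(j,a)=|\{i\ge0: R^i(j)<a\}|.$$

If $T_v$ meets $\sigma$, then $c_v=0$ and the intersection is $p_{a_v},\dots,p_{b_v}$. So $V_\sigma$ consists of the vertices whose subtree meets $\sigma$ but stops before $p_m$. If $v$ is in front of $\sigma$ and $T_v$ does not meet $\sigma$, then $b_v=m$ by Lemma 3.

We have $R(j)>j$ for $j<m$, and $R(m)=m$. The map $R$ is non-decreasing. Indeed, if $j\le j'\le R(j)$, then a vertex of $B_{p_j}\cap B_{p_{R(j)}}$ also belongs to $B_{p_{j'}}$, and the case $j'>R(j)$ is immediate.

**Lemma 5.** *Let $v$ be in front of $\sigma$.*

1. *For $j\le b_v$, we have $D(p_j,v)=c_v+\varphi(j,a_v)$.*
2. *If $s\in V_\sigma\setminus\{v\}$ and $a_s\le b_v$, then $d(s,v)=1+c_v+\varphi(b_s,a_v)$.*

*Proof.* By Lemma 3, $D(p_j,v)$ is non-increasing for $j\le b_v$. This gives (1) for $a_v\le j\le b_v$. For $j<a_v$ we use downward induction.

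Let $j'=\min(R(j),a_v)$. The bags of $p_j$ and $p_{j'}$ intersect, so $D(p_j,v)\le1+D(p_{j'},v)$. It suffices to prove equality. If $j'=a_v$, it holds because $D(p_j,v)>c_v$. Otherwise, every $u\in B_{p_j}$ satisfies $b_u\le j'<a_v$. The edge $p_{b_u}p_{b_u+1}$ then separates $T_u$ from $T_v$, and Lemma 3 gives
$$d(u,v)=1+D(p_{b_u},v)\ge1+D(p_{j'},v).$$
This proves (1).

For (2), suppose first that $T_v$ meets $\sigma$ and $b_s\ge a_v$. Since $a_s\le b_v$, the vertices $s$ and $v$ are adjacent, and both sides equal $1$. In all other cases the edge $p_{b_s}p_{b_s+1}$ separates $T_s$ from $T_v$, and $b_s\le b_v$. The formula follows from Lemma 3 and (1). ∎

### 2.3 Reduction to tied pairs

**Definition 6.** Two distinct vertices $x,y$ are *similar* if $D(p,x)=D(p,y)$ for every key node $p$. They are *tied* if they are similar and, in addition, $T_x$ and $T_y$ either intersect or lie in the interior of the same segment.

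The subtrees of similar vertices contain the same key nodes.

**Lemma 7.** *Two similar non-adjacent vertices have a common neighbour.*

*Proof.* Call them $x$ and $y$. Choose a leaf $p$ of $T$ whose path to $T_y$ meets $T_x$. Let $u_0,\dots,u_k=y$ be a shortest path from $B_p$ to $y$. Some $T_{u_i}$ meets $T_x$, and $i<k$. Since $k=D(p,y)=D(p,x)\le i+1$, we have $i=k-1$. Hence $u_{k-1}$ is a common neighbour. ∎

**Lemma 8.** *One can compute in polynomial time a set $S_0$ of size at most $24\ell\dim(G)$ that resolves every pair that is not tied. If $\ell=2$, one can take $|S_0|\le2$.*

*Proof.* For each segment $\sigma=(p_1,\dots,p_m)$, choose $g_\sigma\in B_{p_1}\setminus B_{p_2}$. Let $p$ be a key node and let $v$ be a vertex that has not been chosen. We claim that
$$1+D(p,v)=\max\{d(g_\sigma,v):\sigma\text{ starts at }p\}.$$
Each term is at most $1+D(p,v)$. If $p\in T_v$, all terms equal $1$. Otherwise $v$ is in front of a segment $\sigma$ starting at $p$, and $p$ is the node of $T_{g_\sigma}$ closest to $T_v$. Lemma 3 gives equality for this segment.

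So the vertices $g_\sigma$ resolve all pairs that are not similar. If $x,y$ are similar but not tied, their subtrees are disjoint, contain no key node, and lie in different interiors. This is impossible when $\ell=2$, which proves the last assertion.

In general, let $X_\sigma$ be the set of vertices $v$ such that $T_v$ lies in the interior of $\sigma$ and $D(p_1,v)=1$. Choose a maximal independent subset $I_\sigma$ of $X_\sigma$. Let $S_0$ consist of all the vertices $g_\sigma$ and all the sets $I_\sigma$.

Let $x,y$ be similar but not tied. Let $\sigma$ be the segment containing $T_x$ that starts at the end facing $T_y$. A common neighbour of $x$ and $y$ belongs to $B_{p_1}$, so $x\in X_\sigma$ by Lemma 7. Some vertex of $I_\sigma$ is therefore at distance at most $1$ from $x$. It is at distance at least $2$ from $y$, so it resolves the pair.

It remains to bound $|I_\sigma|$. List its vertices as $x_1,\dots,x_r$ along $\sigma$. All of them are adjacent to any vertex of $B_{p_1}\cap B_{p_{R(1)}}$. So, for any vertex $s$, the sequence $d(s,x_i)$ takes at most three values. Moreover, for $i<j<k$,
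$$d(s,x_j)\le\max\{d(s,x_i),d(s,x_k)\}.$$
This is clear if $d(s,x_j)\le1$. Otherwise $T_{x_j}$ separates $T_s$ from $T_{x_i}$ or from $T_{x_k}$. A shortest path from $s$ to that vertex then has an internal vertex in $N[x_j]$, which gives the inequality.

Thus each set $\{i:d(s,x_i)\le t\}$ is an interval, and $s$ resolves at most four of the pairs $(x_i,x_{i+1})$. It follows that $r\le4\dim(G)+1$, and
$$|S_0|\le4\ell\,(4\dim(G)+2)\le24\ell\dim(G).\qquad∎$$

## 3 Algorithm description

### 3.1 The vertices resolving a tied pair

Let $\operatorname{Res}(x,y)$ be the set of vertices resolving $(x,y)$. We decompose it into sets of the following kind.

**Definition 9.** Let $U$ be a finite set with two linear orders, called *horizontal* and *vertical*. A *range* is a set obtained by taking an initial part $P$ of the vertical order, and then an interval of $P$ in the horizontal order.

We define two such orders on $V_\sigma$. Let $t_i=R^i(1)$. The *level* of $s\in V_\sigma$ is the integer $n_s<m$ such that $t_{n_s}\le b_s<t_{n_s+1}$. For $i\ge n_s$, set
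$$J_s(i)=R^{\,i-n_s}(b_s).$$
Since $R$ is non-decreasing,
$$t_i\le J_s(i)\le t_{i+1}. \tag{1}$$

- The vertical order is the lexicographic order of the pairs $(n_s,a_s)$.
- The horizontal order is the lexicographic order of the words $J_s(m)\,J_s(m-1)\cdots J_s(n_s)$.

Ties are broken arbitrarily. If $s$ precedes $s'$ horizontally, then
$$J_s(i)\le J_{s'}(i)\quad\text{whenever }\max(n_s,n_{s'})\le i\le m. \tag{2}$$
Indeed, $J_s(i)>J_{s'}(i)$ would imply $J_s(i')\ge J_{s'}(i')$ for all $i'\ge i$, so the word of $s$ would be the larger one.

**Lemma 10.** *Let $x,y$ be tied, and let $\Sigma$ be the set of segments that have $x$ in front. There are ranges $Q_\sigma\subseteq V_\sigma$, possibly empty, such that*
$$\operatorname{Res}(x,y)=\{x,y\}\cup\bigcup_{\sigma\in\Sigma}Q_\sigma .$$

*Proof.* Since $x,y$ are tied, each key node $p$ either belongs to both subtrees or leaves both in the same component of $T-p$. So $\Sigma$ is also the set of segments that have $y$ in front.

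Let $\sigma\in\Sigma$. The same remark applied to $p_m$ shows that either both subtrees meet $\sigma$ or neither does. In the first case $c_x=c_y=0$. In the second case $c_x=D(p_m,x)=D(p_m,y)=c_y$. Since also $D(p_1,x)=D(p_1,y)$, Lemma 5 gives
$$c_x=c_y\quad\text{and}\quad\varphi(1,a_x)=\varphi(1,a_y). \tag{3}$$

Define
$$Q_\sigma(x,y)=\{s\in V_\sigma:\ a_s\le b_x\ \text{ and }\ \varphi(b_s,a_x)<\varphi(b_s,a_y)\},$$
and let $Q_\sigma=Q_\sigma(x,y)\cup Q_\sigma(y,x)$. The set $Q_\sigma(x,y)$ is empty unless $a_x<a_y$, so at most one term of this union is non-empty.

**Claim 1.** *Every $s\in Q_\sigma(x,y)$ resolves $(x,y)$.*

We may assume that $s\ne x,y$. Since $\varphi(b_s,a_y)>0$, we have $a_s\le b_s<a_y\le b_y$. So Lemma 5(2) applies to both $x$ and $y$, and (3) gives $d(s,x)<d(s,y)$.

**Claim 2.** *If $s\ne x,y$ and $d(s,x)<d(s,y)$, then $s\in Q_\sigma(x,y)$ for some $\sigma\in\Sigma$.*

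We have $d(s,y)\ge2$, so $T_s$ and $T_y$ are disjoint. Let $\sigma$ be the segment that contains the first edge of the path from $T_s$ to $T_y$, in that direction. Then $\sigma\in\Sigma$, $s\in V_\sigma$ and $a_s\le b_y$.

Suppose that $a_s>b_x$. Then $T_x$ and $T_s$ are disjoint subpaths of the interior of $\sigma$, and $T_s$ separates $T_x$ from $T_y$. By Lemma 7, $x$ and $y$ have a common neighbour, whose subtree must meet $T_s$. This gives $d(s,y)\le2\le d(s,x)$, a contradiction.

Hence $a_s\le b_x$. Lemma 5(2) applies to both $x$ and $y$, and (3) gives $\varphi(b_s,a_x)<\varphi(b_s,a_y)$.

**Claim 3.** *The set $Q_\sigma(x,y)$ is a range.*

We may assume that $a_x<a_y$. By (3), no $t_i$ belongs to $[a_x,a_y)$. So there is an index $h<m$ with
$$t_h<a_x<a_y\le t_{h+1}.$$
The inequality $\varphi(b_s,a_x)<\varphi(b_s,a_y)$ says that $J_s(i)\in[a_x,a_y)$ for some $i\ge n_s$. By (1), this can only happen for $i=h$. Therefore
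$$Q_\sigma(x,y)=\{s\in P: a_x\le J_s(h)<a_y\},\quad\text{where } P=\{s\in V_\sigma: n_s\le h,\ a_s\le b_x\}.$$

If $n_s<h$, then $a_s\le b_s<t_h<a_x\le b_x$. So $P$ consists of the vertices with $(n_s,a_s)\le(h,b_x)$ lexicographically, and it is an initial part of the vertical order. By (2), $J_s(h)$ is non-decreasing along the horizontal order of $P$. This proves the claim.

The three claims, and their versions with $x$ and $y$ exchanged, prove the lemma. ∎

### 3.2 Hitting heavy ranges

The next lemma is a weighted version of a standard sweep for bottomless rectangles. The view of these rectangles as intervals of a growing point set appears for instance in [1]. For a weight function $\lambda$, we write $\lambda(Q)=\sum_{u\in Q}\lambda_u$.

**Lemma 11.** *Let $U$ have two linear orders and non-negative rational weights $\lambda$ of total $M$, and let $\theta>0$. In time polynomial in the input size and $M/\theta$, one can compute:*

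1. *a set of at most $\max(0,\,2M/\theta-1)$ elements that meets every range of weight at least $\theta$;*
2. *a family of at most $4M/\theta$ subsets of $U$, each of weight at least $\theta/2$, such that every range of weight at least $2\theta$ contains one of them.*

*Proof.* Associate the real interval $[2i,2i+1]$ with the $i$-th element in the horizontal order. We insert the elements in vertical order. Inserting an element spreads its weight uniformly over its interval.

We maintain a set of *cuts*, initially empty, which divides the real line into closed *cells*. After each insertion, as long as some cell has mass at least $\theta$, we cut it into two cells of equal mass. We use the leftmost such point. It lies in the interval of an inserted element, and we *select* that element. For each of the two new cells, we *record* the set of currently inserted elements whose intervals meet it.

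A new cell has mass at least $\theta/2$, and its mass never decreases. So if $k\ge1$ cuts are made, then $(k+1)\theta/2\le M$. We select at most $k$ elements and record $2k$ sets, each of weight at least $\theta/2$.

Let $Q$ be a non-empty range, obtained from the initial part $P$. Consider the moment when $P$ has been inserted and all cells have mass less than $\theta$. Let $I$ be the convex hull of the intervals of $Q$. The inserted elements whose intervals meet $I$ are exactly those of $Q$, and $I$ has mass $\lambda(Q)$.

If $\lambda(Q)\ge\theta$, then $I$ contains a cut, so $Q$ contains a selected element. If $\lambda(Q)\ge2\theta$, then $I$ contains two cuts and hence a whole cell. The set recorded for that cell is contained in $Q$. ∎

### 3.3 Counting segments

A pair may be resolved from many segments, and a vertex may belong to many sets $V_\sigma$. The following two bounds will let us avoid paying a factor $\ell$ for each of these effects.

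**Lemma 12.** *For every vertex $v$,*
$$\sum_{\sigma:\ v\in V_\sigma}\ell_\sigma\le\ell
\qquad\text{and}\qquad
\sum_{\sigma:\ v\text{ in front of }\sigma}\frac1{\sqrt{\ell\,\ell_\sigma}}\le5 .$$

*Proof.* If $v\in V_\sigma$, the leaves counted by $\ell_\sigma$ lie in the component of $T-T_v$ containing $p_{b_v+1}$. Different segments give different components. This proves the first bound.

For the second, root $T$ at a node of $T_v$. If $v$ is in front of $\sigma$, then $p_2$ is the parent of $p_1$. So $\sigma$ is determined by the key node $p_1$, and the sum has fewer than $2\ell$ terms. The terms with $\ell_\sigma\ge\ell/2$ thus contribute at most $2\sqrt2$.

The subtree rooted at $p_1$ contains $\ell-\ell_\sigma$ leaves of $T$. The subtrees with $\ell_\sigma<\ell/2$ pairwise intersect, so they are nested. Their numbers of leaves are distinct, because a non-root key node that has a child has at least two children. These terms contribute at most
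$$\sum_{1\le i\le\ell/2}\frac1{\sqrt{\ell i}}\le\sqrt2 .$$
The total is at most $3\sqrt2<5$. ∎

## 4 Proof of Theorem 1

The algorithm computes the set $S_0$ of Lemma 8 and an optimal solution $\lambda$ of the linear program
$$\min\ \lambda(V)\quad\text{subject to}\quad \lambda\ge0\ \text{ and }\ \lambda(\operatorname{Res}(x,y))\ge1\ \text{ for all }x\ne y .$$
We have $\lambda(V)\le\dim(G)$. As in [5], we round $\lambda$ by hitting heavy ranges, and as in [3], we split each constraint by direction. By Lemma 10, every tied pair satisfies
$$\lambda_x+\lambda_y+\sum_{\sigma\in\Sigma}\lambda(Q_\sigma)\ge1. \tag{4}$$

**Interval graphs.** Here $\ell=2$, there are two segments, and $|S_0|\le2$. Let $H=\{v:\lambda_v\ge1/10\}$ and $M=\lambda(V\setminus H)$.

If $M<1$, then $H$ meets every set $\operatorname{Res}(x,y)$. We return $H$, which has size at most $10\lambda(V)$.

Otherwise, set the weights of $H$ to zero and apply Lemma 11(1) with $\theta=2/5$ to both sets $V_\sigma$. Let $S$ be the union of $S_0$, $H$ and the two sets obtained. Then
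$$|S|\le2+10\lambda(H)+2(5M-1)=10\lambda(V)\le10\dim(G).$$

The set $S_0$ resolves all pairs that are not tied. Consider a tied pair that $H$ does not resolve. Then $H$ avoids $x$, $y$ and the ranges $Q_\sigma$. By (4), one of these at most two ranges has weight at least $2/5$, so $S$ meets it. Thus $S$ is a resolving set.

**Chordal graphs of leafage $\ell$.** Let $H=\{v:\lambda_v\ge1/4\}$. For each segment $\sigma$, apply Lemma 11(2) to $V_\sigma$ with the weights $\lambda$ and
$$\theta_\sigma=\frac1{20\sqrt{\ell\,\ell_\sigma}} .$$
We obtain a family $\mathcal F_\sigma$ of at most $80\sqrt{\ell\,\ell_\sigma}\,\lambda(V_\sigma)$ sets, each of weight at least $\theta_\sigma/2$.

Suppose that a set $S_1$ meets every member of every $\mathcal F_\sigma$. We check that $S_0\cup H\cup S_1$ is resolving. Let $x,y\notin H$ be tied. By (4) and Lemma 12,
$$\sum_{\sigma\in\Sigma}\lambda(Q_\sigma)>\frac12\ge\sum_{\sigma\in\Sigma}2\theta_\sigma .$$
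So some $Q_\sigma$ has weight at least $2\theta_\sigma$. It contains a member of $\mathcal F_\sigma$, and hence a vertex of $S_1$.

We build $S_1$ by sampling and then repairing, in the manner of [4]. Take each vertex $v$ independently with probability $\min(1,40\ell\lambda_v)$. Then add one vertex from each member of the families that the sample has missed. A member of $\mathcal F_\sigma$ is missed with probability at most
$$e^{-20\ell\theta_\sigma}=e^{-\sqrt{\ell/\ell_\sigma}}\le\sqrt{\ell_\sigma/\ell}.$$
Let $Z$ be the number of sampled vertices plus the number of missed members, so that $|S_1|\le Z$. By Lemma 12,
$$\mathbb E[Z]\le40\ell\lambda(V)+80\sum_\sigma\ell_\sigma\lambda(V_\sigma)
=40\ell\lambda(V)+80\sum_v\lambda_v\sum_{\sigma:\,v\in V_\sigma}\ell_\sigma
\le120\ell\lambda(V).$$

Given the outcomes for some of the vertices, the conditional expectation of $Z$ is a sum of polynomially many explicit products. The method of conditional expectations therefore finds an outcome with $Z\le120\ell\lambda(V)$ in deterministic polynomial time. Finally, since $\ell\geq2$,
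$$|S_0\cup H\cup S_1|\le(24\ell+4+120\ell)\dim(G)\le146\ell\dim(G).\qquad∎$$

## 5 Proof of Theorem 2

We reduce from Vertex Cover in hypergraphs. Let $F$ be a hypergraph with $N$ vertices and at least one edge, all of whose edges have size at least $2$. Let $\operatorname{vc}(F)$ be the minimum size of a set meeting all its edges.

An *$\ell$-layout* of $F$ is a rooted tree with at most $\ell$ nodes of degree one, such that:

- the vertices of $F$ are distinct nodes of the tree, each with one parent and one child;
- each edge of $F$ consists of a node, called its *top*, and of pairwise incomparable descendants of that node.

Every graph has a $2$-layout: place its vertices on a path rooted at one end. Every $\ell$-partite $\ell$-uniform hypergraph has an $\ell$-layout: place each part on its own leg of a subdivided star, and root the star at the end of the first leg.

**Lemma 13.** *Given an $\ell$-layout of $F$ and an integer $q\ge1$, one can build, in time polynomial in $q$ and the input size, a chordal graph $G$ of diameter $2$ and leafage at most $\ell$ with the following properties.*

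1. *The graph $G$ has an identifying code of size at most $q^2\operatorname{vc}(F)+4qN$.*
2. *From any resolving set $S$ of $G$, one can compute in polynomial time a vertex cover of $F$ of size at most $|S|/q^2$.*

*Proof.* A *block* is a path consisting of a *marker* node, then $q$ *slot* nodes, then another marker node. In the layout, replace each vertex $u$ of $F$ by a downward path made of $q$ *upper* blocks followed by $q$ *lower* blocks. Call the resulting tree $T$. For $i,j\in\{1,\dots,q\}$, let

- $u^+_{ij}$ be slot $j$ of upper block $i$ of $u$;
- $u^-_{ij}$ be slot $i$ of lower block $j$ of $u$.

The graph $G$ is the intersection graph of the following subtrees of $T$:

- the whole tree $T$;
- each marker, as a one-node subtree;
- for each vertex $u$ of $F$ and all $i,j$, the path $v_{u,i,j}$ from $u^+_{ij}$ to $u^-_{ij}$;
- for each edge $e$ with top $u$ and all $i,j$, the smallest subtree $x_{e,i,j}$ containing $u^-_{ij}$ and the nodes $w^+_{ij}$ for $w\in e\setminus\{u\}$;
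- the subtree $y_{e,i,j}$ obtained from $x_{e,i,j}$ by deleting these $|e|$ nodes, which are its leaves.

This graph has leafage at most $\ell$ and has a universal vertex.

We first show that the only vertices resolving $(x_{e,i,j},y_{e,i,j})$, apart from the two vertices themselves, are the $v_{u,i,j}$ with $u\in e$. As $G$ has diameter $2$, another vertex resolves this pair exactly when its subtree meets $x_{e,i,j}$ and avoids $y_{e,i,j}$. The vertices $v_{u,i,j}$ with $u\in e$ do so.

Conversely, let $u$ be the top of $e$. Such a subtree either contains $u^-_{ij}$ but not its child, or contains some $w^+_{ij}$ with $w\in e\setminus\{u\}$ but not its parent. A subtree of type $x$ or $y$ has its highest node in a lower block and all its lowest nodes in upper blocks, so it does neither. The only possibilities are $v_{u,i,j}$ and $v_{w,i,j}$.

To prove (1), let $C$ be a minimum vertex cover of $F$. Take the $4qN$ markers and all the vertices $v_{u,i,j}$ with $u\in C$. The closed neighbourhood of a marker contains exactly one marker, namely itself. Every other subtree contains at least two markers. Say that such a subtree *splits* a block if it contains exactly one of the two markers of that block. Then:

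- the whole tree splits no block;
- $v_{u,i,j}$ splits exactly upper block $i$ and lower block $j$ of $u$;
- $x_{e,i,j}$ and $y_{e,i,j}$ split exactly lower block $j$ of the top of $e$, and upper block $i$ of each other vertex of $e$.

So the markers dominate $G$ and distinguish all pairs except the pairs $(x_{e,i,j},y_{e,i,j})$. Such a pair is distinguished by $v_{u,i,j}$ for any $u\in e\cap C$.

To prove (2), define a set $C_{ij}$ for all $i,j$ as follows. Put $u$ in $C_{ij}$ if $v_{u,i,j}\in S$, and put the top of $e$ in $C_{ij}$ if $x_{e,i,j}$ or $y_{e,i,j}$ belongs to $S$. Since $S$ resolves every pair $(x_{e,i,j},y_{e,i,j})$, each $C_{ij}$ is a vertex cover. As $\sum_{i,j}|C_{ij}|\le|S|$, the smallest of them has size at most $|S|/q^2$. ∎

Let $\delta>0$ and take $q=\lceil4N/\delta\rceil$. By Lemma 13(1), each of the three problems has optimum at most $(1+\delta)q^2\operatorname{vc}(F)$ on $G$. Every feasible solution of each problem is a resolving set. By Lemma 13(2), a $\rho$-approximation for any of them gives a $(1+\delta)\rho$-approximation of $\operatorname{vc}(F)$.

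It is NP-hard to approximate Vertex Cover in graphs within any constant smaller than $\sqrt2$ [12]. Assuming the Unique Games Conjecture, this holds for any constant smaller than $2$ [13]. Using $2$-layouts gives the first part of Theorem 2.

For $\ell\ge4$, it is NP-hard to approximate Vertex Cover in $\ell$-partite $\ell$-uniform hypergraphs, with the partition given, within any constant smaller than $\frac\ell2-1+\frac1{2\ell}$ [8]. Using $\ell$-layouts gives the second part. ∎
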